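\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\To}{\Rightarrow}
\newcommand{\N}{\mathsf N}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\ite}[3]{\f{if}\ #1\ \f{then}\ #2\ \f{else}\ #3}
\newcommand{\unp}[3]{\f{let}\ (#1)=#2\ \f{in}\ #3}

\title{A Yoneda Classification of the Closed Positive Types of System F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pistone and Tranchini used type isomorphisms derived from the Yoneda lemma to obtain sufficient conditions for eliminating the quantifiers of a System F type. We give a necessary and sufficient condition for all closed types whose quantifiers occur positively, and so for all closed ML types. Under the Yoneda equations, an inhabited type of this class is isomorphic either to the finite type counting its inhabitants or to the type of natural numbers. An uninhabited one is isomorphic to a quantifier-free type exactly when it is classically false. The condition is decidable, and it has consequences for program equivalence and for definability in parametric models. We also show that quantifier elimination is undecidable for closed types with negative quantifiers.
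\end{abstract}

\section{Introduction}

A polymorphic type often describes a simple collection of programs in a roundabout way. A type isomorphism can make the collection explicit, so that its elements can be counted and compared. In System F the most useful isomorphisms need more than $\beta\eta$-equivalence. A basic example is the Yoneda isomorphism $\forall X.(A\To X)\To B\cong B[A/X]$, where $X$ is absent from $A$ and occurs only positively in $B$.

Pistone and Tranchini \cite{PT} studied such isomorphisms under an equational theory called the $\varepsilon$-theory, and oriented them into a rewriting of types. Call a type \emph{eliminable} if it is $\varepsilon$-isomorphic to a type built from variables, $0,1,+,\times,\To,\mu$ and $\nu$. They proved that the types they call \emph{coherent} are eliminable. For the subclass of types of \emph{characteristic} $0$ no fixpoints are needed, and program equivalence is decidable.

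These conditions restrict where a bound variable may occur, and they miss simple types. No step of the rewriting applies to either of
\begin{equation}\label{examples}
\forall XY.((X\To Y\To Y\To Y)\To X)\To X,\qquad
\forall X.((X\To X)\To X)\To(X\To X\To X)\To X .
\end{equation}
The first has two inhabitants. The second is the higher-order encoding of closed untyped $\lambda$-terms. We will see that they are isomorphic to $1+1$ and to the type $\N$ of natural numbers.

\subsection{An Exact Criterion for Quantifier Elimination}

\paragraph{Classifying positive types.}
A type is \emph{positive} if all its quantifiers are in positive position. This includes every type $\forall\vec X.A$ with $A$ simple, and allows nested quantifiers as well. Our main result (Theorem~\ref{main}) is that a closed positive type $T$ satisfies
\[
T\ \cong\
\begin{cases}
1+\dots+1\ \ (n\text{ times})&\text{if $T$ has exactly $n\geq1$ inhabitants,}\\
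\N&\text{if $T$ has infinitely many inhabitants,}\\
0&\text{if $T$ is classically false.}
\end{cases}
\]
The remaining types, such as Peirce's law, are classically true but uninhabited. None of them is eliminable. Thus on this class coherence is replaced by an exact and decidable criterion, with no restriction on order or variance. In particular, the depth bound in the result of \cite[\S3]{PT} on positively non-duplicated types can be dropped, since these types have finitely many inhabitants \cite{BD}.

\paragraph{Extracting head variables.}
The proof uses only one special case of the $\varepsilon$-rules. Although that rule does not apply to $T$, it applies to auxiliary types built from $T$. This lets us extract the head variable of an \emph{unknown} term of type $T$, together with its arguments (Section~\ref{sec:head}). We then show that repeated extraction stays within a finite system of types and provably terminates (Sections~\ref{sec:system} and~\ref{sec:class}).

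\subsection{Consequences and Limits}

\paragraph{Program equivalence.}
In Section~\ref{sec:equiv} we enlarge the class of types at which the $\varepsilon$-theory is known to be decidable and to agree with contextual equivalence. For predicates on an inhabited closed positive type we find the exact boundary. We also deduce that parametric models with standard natural numbers contain only definable elements at closed positive types.

\paragraph{Negative quantifiers.}
One would like a criterion for all closed types. In Section~\ref{sec:neg} we prove that no computable one exists, and that an inhabited closed type need not be eliminable.

\subsection*{Preliminaries and Notations}

As in \cite{PT}, $\Lambda2$ is Church-style System F, $\Lambda2\f p$ adds $0,1,+,\times$, and $\Lambda2\f p_{\mu\nu}$ further adds $\mu$ and $\nu$. We work in the last system. Its $\beta\eta$-rules give these constructors their universal properties in every context. We write $\mathbf n$ for the sum of $n$ copies of $1$, $\f{tt},\f{ff}$ for the elements of $\mathbf 2$, and $\N=\mu X.1+X$. The type $\exists\vec Z.K$ abbreviates $\forall Y.(\forall\vec Z.K\To Y)\To Y$, with the usual $\f{pack}$ and $\f{let}$.

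The $\varepsilon$-theory adds to $\beta\eta$ the rules of \cite[\S6]{PT}, which we read as schemas over all types. We use only the following instance. Let $t:\forall Y.(\forall\vec Z.A\To Y)\To B$, where $Y$ is not free in $A$ and occurs only positively in $B$. For $e:\forall\vec Z.A\To E$ and $h:E\To F$,
\begin{equation}\tag{Y}
B(h)(t\,E\,e)=t\,F\,(\Lambda\vec Z.\,h\circ e\vec Z),
\end{equation}
where $B(h)$ is the functorial action. Throughout, $=$ is $\varepsilon$-equality of possibly open terms and $\cong$ is $\varepsilon$-isomorphism.

Up to $\beta\eta$-isomorphism, the positive types are the \emph{goals} $G$ of the grammar
\[
G::=\forall\vec Z.\,H_1\times\dots\times H_n\To Z,\qquad H::=G_1\times\dots\times G_k\To Z\qquad(n,k\geq0).
\]
We write $\#T$ for the number of closed $\beta$-normal $\eta$-long $\Lambda2$-terms of type $T$. A closed type of $\Lambda2$ is \emph{classically true} if it is true as a quantified Boolean formula. Inhabited types are classically true.

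We use three standard facts.
\begin{itemize}
\item By the Church encodings, a type of $\Lambda2$ that is inhabited in $\Lambda2\f p_{\mu\nu}$ is inhabited in $\Lambda2$. Closed terms of sum type reduce to injections.
\item The parametric PER model is a well-pointed model of the $\varepsilon$-theory in which $0$ is empty and $\mathbf 2$ and $\N$ are standard \cite{BFSS,PA,BM}. In particular the theory is consistent.
\item Primitive recursions have unique solutions at every type, by the $\eta$-rule for $\N$. This yields quantifier-free induction \cite{Goodstein}. So we may reason about numerical terms as in primitive recursive arithmetic (PRA).
\end{itemize}

We also reason by cases. For $b:\mathbf 2$, let $u=_bv$ mean $(\ite buv)=v$. The $\eta$-rule for sums gives $M[b]=\ite b{M[\f{tt}]}{M[\f{ff}]}$. It follows that $=_b$ is a congruence containing $=$, for binders not capturing variables of $b$, and that $b=_b\f{tt}$. It also follows that $u=_bv$ and $u=_{\neg b}v$ together imply $u=v$. ``Assuming $b$'' means reasoning with $=_b$. We call $b$ \emph{impossible} if $\f{tt}=_b\f{ff}$; in that case $=_b$ identifies all terms of the same type.

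\section{A Yoneda Isomorphism without Variance Conditions}\label{sec:head}

Given $f:\vec E\To\vec F$ and $g:\vec F\To\vec E$ (componentwise), let $A\tr{f,g}:A[\vec E/\vec X]\To A[\vec F/\vec X]$ be the map acting by $f$ on positive occurrences of $\vec X$ and by $g$ on negative ones. It respects identities and composition, and it commutes with $\f{pack}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $t:\forall Y.B$ and $Y$ is not free in $B$, then $tE=tF$.
\item[(b)] If $p:\exists\vec Z.K$, then $hp=\unp{\vec Z,k}{p}{h(\f{pack}\,\vec Z\,k)}$.
\item[(c)] Let $u:\forall\vec X.K\To B$ with $\vec X$ not free in $B$. If $g\circ f=\f{id}$, then $u\,\vec F\,(K\tr{f,g}k)=u\,\vec E\,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Applied to $\Lambda Y.\lambda e^{0\To Y}.tY$, (Y) gives $tF=t0$ for every $F$.

(b) With $E=\exists\vec Z.K$, (Y) says that the right-hand side is $h(p\,E\,\f{pack})$. The instance $h=\lambda q.qYc$, for fresh $Y,c$, shows that $p\,E\,\f{pack}=p$.

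(c) It suffices to treat one variable. Let $v=\Lambda Y.\lambda fg.\,uY(K\tr{f,g}k)$, of type $\forall Y.(E\To Y)\To(Y\To E)\To B$. By (Y), $vFfg=vE\,\f{id}\,(g\circ f)=uEk$.
\end{proof}

\begin{definition}
The \emph{environment types} over $\vec X$ are
\[
K::=(P\To X)\ \mid\ 1\ \mid\ K\times K\ \mid\ \N\To K\ \mid\ \exists\vec Z.K',
\]
where $X\in\vec X$, $P$ is an arbitrary type, and $K'$ is an environment type over $\vec X\vec Z$. A component $P\To X$ is a \emph{hypothesis} with \emph{head} $X$, and $\N\To K$ is a \emph{stream}. A \emph{sequent} is a type $\forall\vec X.K\To X$ with $X\in\vec X$.
\end{definition}

We identify sequents that differ by the order and bracketing of factors or quantifiers. Let $o_K:K[\vec1/\vec X]$ be the trivial environment. It has $\lambda p.\star$ at each hypothesis, its streams are constant, and it packs $\vec1$ at each $\exists$.

The next lemma says that a polymorphic program cannot observe an environment.

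\begin{lemma}[rigidity]\label{rigid}
If $u:\forall\vec X.K\To B$ with $\vec X$ not free in $B$, then $u\,\vec X\,k=u\,\vec1\,o_K$.
\end{lemma}
\begin{proof}
Write $X^E$ for $E\To X$. Let $\f{cst}:X\To X^E$ form constant functions, and let $\f{ev}_e:X^E\To X$ evaluate at $e$. For $k:K$ define $k^E:K[\vec X^E/\vec X]$ componentwise on products and streams, and otherwise by
\[
x^E=\lambda p.\lambda e.\,x(P\tr{\f{ev}_e,\f{cst}}p)\quad(x:P\To X),\qquad
q^E=\unp{\vec Z,k}{q}{\f{pack}\,\vec Z^E\,k^E}\quad(q:\exists\vec Z.K').
\]
Let $j:1\To X^0$ and $!:X^0\To1$ be the unique maps. We claim that
\[
k^1=K\tr{\f{cst},\f{ev}_\star}k,\qquad k^0=K\tr{j,!}o_K .
\]
For hypotheses both equations hold by $\beta\eta$, and they pass to products and streams. For $\exists\vec Z.K'$, the induction hypothesis expresses the packed term by an action on $\vec X\vec Z$. Lemma~\ref{basic}(c), applied to $\f{pack}$, removes the action on $\vec Z$, and Lemma~\ref{basic}(b) concludes.

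The type of $u\,\vec X^E\,k^E$ does not mention $E$. So by Lemma~\ref{basic}(c), (a) and (c) again,
\[
u\,\vec X\,k=u\,\vec X^1\,k^1=u\,\vec X^0\,k^0=u\,\vec1\,o_K.\qedhere
\]
\end{proof}

Fix a sequent $S=\forall\vec X.K\To X$. The type $I_K$ of \emph{addresses} is defined by
\[
I_{P\To X}=1,\quad I_{P\To X'}=I_1=0\ \ (X'\neq X),\quad I_{K\times L}=I_K+I_L,\quad I_{\N\To K}=\N\times I_K,\quad I_{\exists\vec Z.K}=I_K.
\]
For $f:I_K\To Y$, let $c_K(f)$ be the environment defined like $o_K$, except that $X$ is instantiated by $Y$ and the hypothesis at address $a$ is $\lambda p.fa$. For $t:S$, write $t[Y;1]$ for the instance with $X:=Y$ and all other variables of $\vec X$ set to $1$. The \emph{head} of $t$ is $\f{hd}\,t=t[I_K;1]\,c_K(\f{id}):I_K$. By (Y),
\begin{equation}\label{hd}
t[Y;1]\,c_K(f)=f(\f{hd}\,t).
\end{equation}

We now single out one hypothesis. Let $S=\forall\vec X.K\times(P\To X)\To X$, and let $a$ be the address of the last factor. Put
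\[
S_P=\forall\vec X.K\times(P\To X)\To P,\qquad
\f{app}\,v=\Lambda\vec X.\lambda(k,x).\,x(v\vec X(k,x)):S\quad(v:S_P).
\]
Let $\f{tag}:X+P\To\mathbf2$ be $\f{tt}$ on the right summand and $\f{ff}$ on the left.

\begin{lemma}[head extraction]\label{head}
For $t:S$ there is a term $t'(k,x):X+P$, in the context $\vec X,k,x$, such that:
\begin{enumerate}
\item[(a)] $t\vec X(k,x)=[\f{id},x](t'(k,x))$;
\item[(b)] $\f{tag}(t'(k,x))$ equals the Boolean ``$\f{hd}\,t$ is $a$'';
\item[(c)] $(\f{app}\,v)'(k,x)=\f{inr}(v\vec X(k,x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $t[Y]$ for the instance of $t$ that replaces $X$ by $Y$ and keeps the other variables. Given $f:X+P\To Y$ and $r:Y\To X$, put $s=f\circ\f{inl}$ and, acting on $X$ only,
\[
e(f,r)=\big(K\tr{s,r}k,\ f\circ\f{inr}\circ P\tr{r,s}\big).
\]
Let $q=[\f{id},x]:X+P\To X$. Then $e(q,\f{id})=(k,x)$. Define $t'(k,x)=t[X+P]\,e(\f{id},q)$.

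The term $\Lambda Y.\lambda fr.\,t[Y]\,e(f,r)$ has type $\forall Y.(X+P\To Y)\To(Y\To X)\To Y$. Here $X$ is a parameter, so (Y) applies whatever the variance of $P$. It gives
\begin{equation}\label{key}
t[Y]\,e(f,r)=f\big(t[X+P]\,e(\f{id},r\circ f)\big).
\end{equation}
Taking $(Y,f,r)=(X,q,\f{id})$ proves (a).

For (b), Lemma~\ref{rigid} lets us compute the tag at $\vec X=\vec1$ in the trivial environment. There all maps into $X$ coincide. So \eqref{key} with $(Y,f,r)=(\mathbf2,\f{tag},!)$ shows that the tag is $t[\mathbf2;1]\,(c_K(\lambda i.\f{ff}),\lambda p.\f{tt})$. Now apply \eqref{hd}.

For (c), let $W=\Lambda Y.\lambda fr.\,P\tr{r,s}(v[Y]\,e(f,r))$, of type $\forall Y.(X+P\To Y)\To(Y\To X)\To P$. By definition $(\f{app}\,v)'(k,x)=\f{inr}(W(X+P)\,\f{id}\,q)$. By (Y), $W(X+P)\,\f{id}\,q=WXq\,\f{id}=v\vec X(k,x)$.
\end{proof}

If there is a term $d:S_P$, define $\f{arg}\,t=\Lambda\vec X.\lambda(k,x).\,[\lambda y.\,d\vec X(k,x),\f{id}](t'(k,x))$. Lemma~\ref{head} gives
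\begin{equation}\label{arg}
\f{hd}(\f{app}\,v)=a,\qquad \f{arg}(\f{app}\,v)=v,\qquad \f{app}(\f{arg}\,t)=t\ \text{ assuming $\f{hd}\,t$ is $a$.}
\end{equation}
Reasoning by cases on $\f{hd}\,t$, we obtain an isomorphism schema with no condition on variance or on free variables.

\begin{proposition}\label{schema}
Let $K=\prod_i(P_i\To X_i)$, where $X_i\in\vec X$ and the $P_i$ are arbitrary types. If each summand on the right is inhabited, then
\[
\forall\vec X.K\To X\ \cong\ \sum_{i\,:\,X_i=X}\forall\vec X.K\To P_i .
\]
\end{proposition}

\begin{example}
Let $H=(X\To Y\To Y\To Y)\To X$. The first type in \eqref{examples} is $\forall XY.H\To X$. One application of the schema turns it into $\forall XY.H\To X\To Y\To Y\To Y$, and a second into $1+1$.
\end{example}

\section{From Positive Types to Finite Systems of Sequents}\label{sec:system}

Two obstacles remain. Repeated extraction produces ever longer environments with ever more type variables, and some summands in Proposition~\ref{schema} may be uninhabited. We deal with them in turn. In this section all sequents are closed, and their hypotheses are of the form $H$ in the grammar of positive types.

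\subsection{Sizes and Configurations}

Instantiate all free type variables by $\N$. Define simultaneously a \emph{measuring environment} $m_K$ and a \emph{size} $|g|:\N$ by
\[
m_{G_1\times\dots\times G_k\To Z}=\lambda(g_1,\dots,g_k).\,1+\textstyle\sum_j|g_j|,\qquad
|g|=g\,\vec\N\,m_K\quad(g:\forall\vec Z.K\To Z).
\]
The environment $m_K$ is componentwise on products, is constant on streams, and packs $\vec\N$ at each $\exists$. If $t$ is a long normal inhabitant of a closed positive type, $|t|$ reduces to the number of variable occurrences in $t$.

\begin{lemma}\label{move}
Let $R=\N\To\exists\vec Z.K$, let $L$ be an environment type over $\vec X$, and let
\[
S=\forall\vec X.L\times R\To X,\qquad S'=\forall\vec X\vec Z.L\times R\times K\To X,\qquad S''=\forall\vec X\vec Z.L\times K\To X\qquad(X\in\vec X).
\]
\begin{enumerate}
\item[(a)] For $n:\N$ there are size-preserving maps $\f{open}_n:S\To S'$ and $\f{close}_n:S'\To S$ with $\f{close}_n\circ\f{open}_n=\f{id}$. Assuming $\f{hd}\,t$ is the address $(n,a)$ in $R$, the head of $\f{open}_nt$ is the address $a$ in $K$.
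\item[(b)] $S'$ and $S''$ are retracts of $S$, by maps that preserve size in both directions.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit type abstractions and applications. For (a), put
\[
\f{open}_nt=\lambda(l,\rho,k).\,t(l,\rho[n\mapsto\f{pack}\,\vec Z\,k]),\qquad
\f{close}_nu=\lambda(l,\rho).\,\unp{\vec Z,k}{\rho n}{u(l,\rho,k)}.
\]
The composite is the identity by Lemma~\ref{basic}(b) and $\rho[n\mapsto\rho n]=\rho$. By \eqref{hd}, $\f{hd}(\f{open}_nt)=f(\f{hd}\,t)$, where $f$ sends each address $(n,a)$ in $R$ to $a$ in $K$ and keeps all others.

For $S'$ in (b), use
\[
u\mapsto\lambda(l,\rho).\,\unp{\vec Z,k}{\rho0}{u(l,\rho\circ\f{succ},k)},\qquad
t\mapsto\lambda(l,\rho,k).\,t(l,\f{cons}(\f{pack}\,\vec Z\,k,\rho)).
\]
For $S''$, drop the argument $\rho\circ\f{succ}$ in the first map and use the constant stream $\lambda n.\f{pack}\,\vec Z\,k$ in the second. In both cases the second map undoes the first by $\beta\eta$.

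All these maps preserve size, because $m_R$ is constantly $\f{pack}\,\vec\N\,m_K$.
\end{proof}

Fix a closed positive type $T$ with distinct bound variables. A \emph{node} is an occurrence of a goal in $T$, and $T$ itself is the root. A node $g$ binds variables $\vec Z_g$ and has a product $H_g$ of hypotheses. Its \emph{children} are the arguments of these hypotheses.

\begin{definition}
A \emph{state} $\sigma$ of a node $g$ is a set of states of children of $g$, labelled by $g$. We put $\vec Z_\sigma=\vec Z_g$ and
\[
C_\sigma=H_g\times\prod_{\tau\in\sigma}(\N\To\exists\vec Z_\tau.C_\tau).
\]
A \emph{configuration} is a sequent
\[
S(\sigma_0,\dots,\sigma_m;X)=\forall\vec Z_{\sigma_0}\dots\vec Z_{\sigma_m}.\,C_{\sigma_0}\times\dots\times C_{\sigma_m}\To X,
\]
where the $\sigma_i$ are states of the successive nodes of a path starting at the root, and $X$ is one of the displayed bound variables. It is \emph{trimmed} if $X\in\vec Z_{\sigma_m}$.
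\end{definition}

There are finitely many states, by induction from the leaves, and hence finitely many configurations. The type $T$ is the trimmed configuration given by the empty state of the root.

By Lemma~\ref{move}(b), an untrimmed configuration is a retract of $S(\sigma_0,\dots,\sigma_{m-2},\sigma_{m-1}\cup\{\sigma_m\};X)$. By iteration, every configuration is a retract of a trimmed one, its \emph{trimming}, by size-preserving maps. In particular, one is inhabited exactly when the other is.

Let $S=S(\sigma_0,\dots,\sigma_m;X)$ be trimmed. A \emph{position} $\alpha$ of $S$ is an occurrence of a hypothesis with head $X$ in its environment type. As $X$ is not free in the earlier factors, $\alpha$ lies in $C_{\sigma_m}$. So it consists of states $\tau_1\in\sigma_m,\ \tau_2\in\tau_1,\ \dots,\ \tau_d\in\tau_{d-1}$, with $d\geq0$, and a hypothesis $G_1\times\dots\times G_k\To X$ of the last node reached. The address type is isomorphic to $\sum_\alpha\N^{d(\alpha)}$.

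Let $X_j$ be the rightmost variable of $G_j$, and $\emptyset_j$ the empty state of the node $G_j$. Define $S_{\alpha,j}$ to be the trimming of
\begin{equation}\label{premise}
S(\sigma_0,\dots,\sigma_m,\tau_1,\dots,\tau_d,\emptyset_j;X_j).
\end{equation}
Call $\alpha$ \emph{live} if all the $S_{\alpha,j}$ are inhabited, and \emph{dead} otherwise.

\begin{lemma}[decomposition]\label{decomp}
For every position $\alpha$ of a trimmed $S$ there is a closed term $\f{mk}_\alpha:\N^d\times\prod_jS_{\alpha,j}\To S$ with $|\f{mk}_\alpha(\vec n,\vec u)|=1+\sum_j|u_j|$. If $\alpha$ is live, there are closed terms $\f{arg}_{\alpha,j}:S\To S_{\alpha,j}$ such that, assuming $\f{hd}\,t$ is $(\alpha,\vec n)$,
\[
t=\f{mk}_\alpha(\vec n,\f{arg}_{\alpha,1}t,\dots,\f{arg}_{\alpha,k}t).
\]
\end{lemma}
\begin{proof}
Apply $\f{open}_{n_1},\dots,\f{open}_{n_d}$ in turn to reach $S(\sigma_0,\dots,\sigma_m,\tau_1,\dots,\tau_d;X)$. There the hypothesis of $\alpha$ is a factor $P\To X$ with $P=\prod_jG_j$. The corresponding type $S_P$ is, by currying, the product of the configurations \eqref{premise}.

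Let $\f{mk}_\alpha$ apply the retractions from the trimmings, then $\f{app}$, then the maps $\f{close}_{n_i}$. Only $\f{app}$ changes the size, and it does so as stated. Let $\f{arg}_{\alpha,j}$ read $\vec n$ from $\f{hd}\,t$ and apply the maps $\f{open}_{n_i}$, then $\f{arg}$, the $j$-th projection and the section into the trimming. Liveness supplies the term $d:S_P$ that $\f{arg}$ needs. The equation follows from Lemma~\ref{move} and \eqref{arg}.
\end{proof}

\subsection{Excluding Dead Positions}

At a dead position we cannot form the arguments of $t$. We pass to a system in which we always can.

Let $T^\bullet$ be obtained from $T$ by adding to each node $g$ a hypothesis $1\To Z$, called a \emph{point}, for every $Z\in\vec Z_g$. The nodes and states are unchanged. Each configuration $S$ of $T$ thus has a counterpart $S^\bullet$, which is inhabited by a point. For $w:\N$, define $|\cdot|_w$ like $|\cdot|$, except that the measuring environment returns $w$ at points. Lemmas~\ref{move} and~\ref{decomp} hold for $|\cdot|_w$ with the same proofs, except that $|\f{mk}_\alpha(\vec n)|_w=w$ when $\alpha$ is a point.

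\begin{lemma}\label{lower}
If the configuration $S$ is uninhabited, then $|u|_w\geq w$ holds for variables $u:S^\bullet$ and $w:\N$.
\end{lemma}
\begin{proof}
We may take $S$ trimmed. Let $V$ be the sum of the $S^\bullet$ over all uninhabited trimmed $S$. Every position $\alpha$ of such an $S$ is dead, since otherwise $\f{mk}_\alpha$ would give an inhabitant. Choose $j(\alpha)$ with $S_{\alpha,j(\alpha)}$ uninhabited.

All positions of $S^\bullet$ are live. Define $f:V\To V$ by cases on the summand and on the head. Put $fu=u$ if the head is a point, and $fu=\f{arg}_{\alpha,j(\alpha)}u$ if it is at any other position $\alpha$. By Lemma~\ref{decomp}, $|u|_w=w$ in the first case and $|fu|_w<|u|_w$ in the second.

So $a(n)=|f^nu|_w$ satisfies $a(n)<w\to a(n+1)<a(n)$. Quantifier-free induction gives $a(0)<w\to a(n)+n\leq a(0)$. Taking $n=a(0)+1$ yields $a(0)\geq w$.
\end{proof}

\begin{lemma}[exclusion]\label{exclude}
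If $\alpha$ is a dead position of a trimmed $S$, then for a variable $t:S$ it is impossible that $\f{hd}\,t$ lies at $\alpha$.
\end{lemma}
\begin{proof}
We first define maps $\varphi:K^\bullet\To K$ and $\psi:G\To G^\bullet$ that ignore points. The map $\varphi$ drops the points of an environment and acts componentwise on products, streams and packages. On hypotheses and goals,
\[
\varphi x=\lambda\vec g.\,x(\psi g_1,\dots,\psi g_k),\qquad \psi g=\Lambda\vec Z.\lambda h.\,g\vec Z(\varphi h).
\]
A simultaneous induction gives $\varphi(m_{K^\bullet})=m_K$ and $|\psi g|_w=|g|$, for every $w$.

Choose $j$ such that the configuration $Q$ in \eqref{premise} is uninhabited. Open $t$ along $\alpha$ as in Lemma~\ref{decomp}, obtaining $t_1$. Define $u:Q^\bullet$ as follows. Given an environment $e$, write $\varphi e=(k,x,h)$, where $x$ is the hypothesis of $\alpha$ and $h$ is the environment of the node $G_j$. If $t_1'(k,x)$ is $\f{inr}\,p$, return $p_j\,\vec Z_{G_j}\,h$. Otherwise return the point of $X_j$ in $e$. Then
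\[
|u|_w=[\lambda y.w,\ \lambda p.|p_j|]\,(z),
\]
where $z$ is $t_1'$ evaluated in the measuring environment. The term $z$ does not depend on $w$.

Assume that $\f{hd}\,t$ lies at $\alpha$. By Lemmas~\ref{move}(a) and~\ref{head}(b), $\f{tag}\,z=\f{tt}$. Hence $|u|_w=|u|_0$ for every $w$. Lemma~\ref{lower} with $w=|u|_0+1$ gives $|u|_0>|u|_0$, that is, $\f{tt}=\f{ff}$.
\end{proof}

\section{The Classification of Closed Positive Types}\label{sec:class}

\begin{theorem}\label{main}
Let $T$ be a closed positive type.
\begin{enumerate}
\item[(i)] If $\#T=n$ with $0<n<\infty$, then $T\cong\mathbf n$.
\item[(ii)] If $\#T=\infty$, then $T\cong\N$.
\item[(iii)] If $\#T=0$, then $T+1\cong1$. Moreover $T\cong0$ if $T$ is classically false, and $T$ is not eliminable if it is classically true.
\end{enumerate}
Hence $T$ is eliminable if and only if it is inhabited or classically false. The case that applies, and the isomorphism, can be computed from $T$.
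\end{theorem}

\subsection{Finitely Many Inhabitants}

Write $T=\forall\vec X.K\To X$ with $K=\prod_i(\prod_jG_{ij}\To X_i)$, and let $T_{ij}$ be the closed positive type $\forall\vec X.K\To G_{ij}$. The positions of $T$ are the $i$ with $X_i=X$. Such an $i$ is live exactly when all the $T_{ij}$ are inhabited. If $T$ is inhabited, then \eqref{arg} and Lemma~\ref{exclude} give
\begin{equation}\label{step}
T\ \cong\ \sum_{i\text{ live}}\ \prod_jT_{ij}.
\end{equation}
The map from left to right sends dead heads to a fixed element. Its inverse is given by $\f{app}$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Splitting long normal forms by their head variable gives $\#T=\sum_{i\text{ live}}\prod_j\#T_{ij}$. For live $i$, each $T_{ij}$ is inhabited, and its largest inhabitant is smaller than the largest inhabitant of $T$. The claim follows from \eqref{step} by induction on this size.
\end{proof}

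\subsection{Infinitely Many Inhabitants}

\begin{lemma}\label{code}
If $T$ is inhabited, there are closed terms $\f{enc}:T\To\N$ and $\f{dec}:\N\To T$ with $\f{dec}(\f{enc}\,t)=t$ and $\f{enc}\,t\geq|t|$.
\end{lemma}
\begin{proof}
Let $V=1+\sum S$, the sum ranging over the inhabited trimmed configurations, and put $|\star|=0$. Each summand, in particular $T$, is a retract of $V$. Fix a primitive recursive tupling $\tr{\dots}$ of numbers such that a tuple is at least as large as its components.

Let $k$ bound the arities of all hypotheses. For $v\in S$ with head $(\alpha,\vec n)$ and $\alpha$ live, let $\f{top}\,v:\N$ code $(S,\alpha,\vec n)$, and put $\f{arg}_jv=\f{arg}_{\alpha,j}v$. Use $\star$ for missing arguments. In the remaining cases use a reserved code, and $\star$ for all arguments. Let $\f{mk}:\N\times V^k\To V$ read a code, retract its arguments onto the $S_{\alpha,j}$, and apply $\f{mk}_\alpha$; on other codes it returns $\star$. By Lemmas~\ref{decomp} and~\ref{exclude},
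\[
\f{mk}(\f{top}\,v,\f{arg}_1v,\dots,\f{arg}_kv)=v,\qquad
|v|\leq n+1\to|\f{arg}_jv|\leq n,
\]
and $v=\star$ assuming $|v|=0$.

Define $E_n:V\To\N$ and $D_n:\N\To V$ by iteration on $n$:
\begin{align*}
E_0v&=0,& E_{n+1}v&=\tr{\f{top}\,v,E_n(\f{arg}_1v),\dots,E_n(\f{arg}_kv)},\\
D_0y&=\star,& D_{n+1}\tr{c,y_1,\dots,y_k}&=\f{mk}(c,D_ny_1,\dots,D_ny_k).
\end{align*}
Put $M_nv=\ite{|v|\leq n}{D_n(E_nv)}{v}$. The three properties above give $M_0=\f{id}$ and
\[
M_{n+1}v=\ite{|v|\leq n+1}{\f{mk}(\f{top}\,v,M_n(\f{arg}_1v),\dots,M_n(\f{arg}_kv))}{v}.
\]
The constant sequence $\f{id}$ solves the same primitive recursion at type $V\To V$. Hence $M_n=\f{id}$ for a variable $n$, and so $D_{|v|}(E_{|v|}v)=v$. Take $\f{enc}\,t=\tr{|t|,E_{|t|}t}$, and let $\f{dec}\tr{n,y}$ be the retraction of $D_ny$ onto $T$.
\end{proof}

\begin{lemma}\label{pump}
If $\#T=\infty$, there is a closed term $g:\N\To T$ with $|gn|\geq n$ for a variable $n$.
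\end{lemma}
\begin{proof}
Consider the finite graph on inhabited trimmed configurations with an edge from $S$ to $S_{\alpha,j}$ whenever $\alpha$ is live.

Suppose no cycle is reachable from $T$. Induction along the graph, using Lemmas~\ref{decomp} and~\ref{exclude}, gives a numeral $b$ with $|t|\leq b$ for a variable $t:T$. By consistency, every long normal inhabitant then has at most $b$ variable occurrences. There are only finitely many such terms, a contradiction.

So some $S$ on a cycle is reachable from $T$. Each edge gives a closed map $S_{\alpha,j}\To S$ that strictly increases size: apply $\f{mk}_\alpha$ with zero indices and fixed inhabitants for the other arguments. Composing these maps, we get $p:S\To S$ and $q:S\To T$ with $|pu|>|u|$ and $|qu|\geq|u|$. For a closed $u_0:S$, take $gn=q(p^nu_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $F(y)$ be the Boolean $\f{enc}(\f{dec}\,y)=y$. It holds at $\f{enc}\,t$ for a variable $t$. In particular it holds at $b(n)=\f{enc}(gn)$, and $b(n)\geq n$.

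Bounded search below $b$ defines the increasing enumeration $e$ of the numbers satisfying $F$. Let $c(y)$ count those below $y$. PRA proves $F(e(i))$, $c(e(i))=i$ and $F(y)\to e(c(y))=y$. Therefore $c\circ\f{enc}$ and $\f{dec}\circ e$ are mutually inverse.
\end{proof}

\subsection{No Inhabitants}

In a context containing a term of type $0$ all equations hold. So a closed type is isomorphic to $0$ exactly when it is \emph{refutable}, that is, has a closed map to $0$.

\begin{lemma}\label{mono}
An eliminable closed type is isomorphic to $0$, is isomorphic to $1$, or has $\mathbf2$ as a retract. In particular it is refutable or inhabited.
\end{lemma}
\begin{proof}
Substituting $1$ for free variables, it suffices to treat closed quantifier-free types. We use induction on their length. The cases of $0,1,+,\times,\To$ are immediate.

Let $M=\mu X.F$. If $F[0]\cong0$, then $M$ is refutable by iteration. Otherwise there is a closed $a:F[0]$, and $y=\f{in}(F(0\To M)a)$ inhabits $M$. So $F[1]$ is an inhabited retract of $F[M]\cong M$. We are done unless $F[1]\cong1$. In that case $y:1\To M$ is an algebra morphism, so $M\cong1$ by initiality.

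Let $M=\nu X.F$. If $F[1]\cong0$, then $M\cong F[M]$ is refutable. If $F[1]\cong1$, then $1$ is a final coalgebra. Otherwise $M$ is inhabited by coiteration, and $F[1]$ is again a retract of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii) and of effectiveness]
If $\#T=0$, every position of $T$ is dead. By Lemma~\ref{exclude}, $\f{tt}=\f{ff}$ holds in the context $t:T$. Thus $\f{inl}\,t=\f{inr}\,\star$, and $T+1\cong1$.

Next, substitute $0$ or $1$ for the free variables of goals and hypotheses. We claim that false goals are refutable and true hypotheses are inhabited. A false goal has a Boolean instance with true hypotheses and conclusion $0$. A true hypothesis has head $1$ or a false argument. The claim follows by simultaneous induction, so a classically false $T$ is isomorphic to $0$. A classically true $T$ is not refutable. If it is also uninhabited, it is not eliminable by Lemma~\ref{mono}.

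Finally, $T+1$ is isomorphic to one of $\mathbf1,\mathbf2,\dots,\N$, and these are pairwise non-isomorphic in the PER model. Enumerating derivations therefore determines $\#T$. Classical truth is decidable, and a further enumeration finds the isomorphism when there is one.
\end{proof}

Isomorphisms are stable under substitution, so the theorem combines with the coherence criterion of \cite[\S5]{PT}.

\begin{corollary}
If $A$ is coherent and each $T_i$ is a closed positive type that is inhabited or classically false, then $A[\vec T/\vec Y]$ is eliminable.
\end{corollary}

\section{Program Equivalence and Definability}\label{sec:equiv}

Contextual equivalence is taken with observations in $\mathbf2$. It contains the $\varepsilon$-theory. Part (i) below extends the decidability theorem of \cite[\S7]{PT}.

\begin{theorem}
\begin{enumerate}
\item[(i)] Let $A$ have characteristic $0$. Let each $T_i$ be a closed positive type that is classically false or has $0<\#T_i<\infty$. On the closed $\Lambda2\f p$-terms of type $A[\vec T/\vec Y]$, the $\varepsilon$-theory is decidable and coincides with contextual equivalence.
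\item[(ii)] Let $T$ be closed, positive and inhabited. If $\#T<\infty$, the two equivalences coincide and are decidable at $T\To\mathbf2$. If $\#T=\infty$, they differ there and both are undecidable.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \cite[\S7]{PT} and Theorem~\ref{main}, the type is isomorphic to one built from variables and $0,1,+,\times,\To$. The isomorphisms are $\Lambda2\f p$-terms, since the maps in \eqref{step} use only finite sums.

We now argue as in \cite{PT}. Transport two terms along the isomorphism and normalise them by $\beta$-reductions and commuting conversions \cite{TM}. By the subformula property the results are quantifier-free. For such terms $\beta\eta$-equality is decidable, and unequal terms are separated by a context \cite{Scherer}. So $\beta\eta$-equality of the normal forms decides both equivalences.

(ii) In the finite case $T\To\mathbf2$ is isomorphic to a finite sum of units, whose closed terms reduce to constants. Otherwise it is isomorphic to $\N\To\mathbf2$. For a Turing machine $M$, let $f_M(n)$ test whether $M$ halts with output $1$ within $n$ steps. If $M$ outputs $0$, PRA gives $f_M=\lambda n.\f{ff}$. If $M$ outputs $1$, a numeral separates these two terms. These two sets of machines are recursively inseparable, so both equivalences are undecidable. The $\varepsilon$-theory is recursively enumerable, and contextual equivalence has a recursively enumerable complement. If they coincided they would be decidable.
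\end{proof}

The last observation also settles a question in \cite[\S7]{PT}. Both equivalences are shown there to be undecidable in the fragment of characteristic at most $1$, so they must differ in that fragment.

\begin{corollary}[full completeness]\label{full}
Consider a well-pointed model of $\beta\eta$ and (Y) in which $\f{tt}\neq\f{ff}$ and the elements of $\N$ are the numerals. Every element of a closed positive type is the denotation of exactly one long normal term of System F.
\end{corollary}
\begin{proof}
If $T$ has an element $t$, then $T$ is inhabited, by Theorem~\ref{main}(iii). By \eqref{step}, $t$ has a unique head and unique arguments in the types $T_{ij}$. These have smaller size. Existence and uniqueness follow by induction on the natural number $|t|$.
\end{proof}

\section{Negative Quantifiers and Undecidability}\label{sec:neg}

The criterion of Theorem~\ref{main} can fail as soon as one prenex type is placed in negative position. Let $\f{Pe}=\forall XY.((X\To Y)\To X)\To X$ and $\neg A=A\To0$. Types using $0$ and $+$ can be read as types of $\Lambda2$, since the Church encodings are $\varepsilon$-isomorphic to the originals.

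\begin{proposition}
The closed type $Q=\neg\f{Pe}+1$ is inhabited but not eliminable.
\end{proposition}
\begin{proof}
As $\neg\f{Pe}$ is classically false, every closed term of $Q$ equals $\f{inr}\,\star$. By consistency, $\mathbf2$ is not a retract of $Q$. By Corollary~\ref{full}, $\f{Pe}$ is empty in the parametric PER model, so $Q$ has two elements there. Thus $Q$ is isomorphic to neither $0$ nor $1$, and Lemma~\ref{mono} applies.
\end{proof}

No other computable criterion can take its place.

\begin{theorem}\label{undec}
It is undecidable whether a closed type of System F is eliminable, and whether it is isomorphic to $1$.
\end{theorem}
\begin{proof}
We reduce from the first-order theory of partial orders, which is undecidable \cite{Tarski}. Let $\phi$ be a sentence in the language $\{\leq\}$, with equality expressed by two inequalities. Let $J(x)$ say that there is a greatest element strictly below $x$. In the lattice of up-sets of a poset, $J$ defines the principal up-sets. Put
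\[
D(x)=J(x)\wedge x\leq r\wedge x\not\leq u,\qquad
\theta(r,u)=\big(\text{$\leq$ is a preorder}\wedge\exists x.D(x)\big)\to\phi^D,
\]
where $\phi^D$ is the relativisation to $D$. Write $\theta$ using only $\to,\forall,\bot$.

Translate formulas into types. Individual variables $x,r,u,\dots$ become type variables $X,R,U,\dots$. The translation commutes with $\to$ and $\forall$, and
\[
\bot^*=R,\qquad (x\leq y)^*=((X\To Y)\To R)\To R.
\]
Let $\Phi=\forall RU.\theta^*$. We claim that $\neg\neg\Phi$ is inhabited if and only if $\phi$ holds in all partial orders.

If $\phi$ holds in all partial orders, $\theta$ is logically valid. The G\"odel--Gentzen translation then gives a term of type $\Phi$, and hence one of type $\neg\neg\Phi$.

Suppose $\phi$ fails in a poset $P$. Form the ordinal sum
\[
W:\qquad w_0<P_0<w_1<P_1<w_2<\cdots,
\]
where each $P_n$ is a copy of $P^{\mathrm{op}}$. Interpret types as up-sets of $W$, with quantifiers ranging over all up-sets. Inhabited closed types hold everywhere in this Kripke model. Fix $n$, and take $R={\uparrow}w_n\setminus\{w_n\}$ and $U={\uparrow}w_{n+1}$. By induction on a formula $\psi$, the type $\psi^*$ holds throughout $R$, and it holds at $w_n$ exactly when $\psi$ is true in the lattice of up-sets of ${\uparrow}w_n$. In this lattice $D$ defines $\{{\uparrow}p:p\in P_n\}$, which is a copy of $P$ under inclusion. So $\Phi$ fails at $w_n$. The $w_n$ are cofinal, so $\Phi$ and $\neg\neg\Phi$ hold nowhere. This proves the claim.

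Now $\Phi$ is classically true. If $R$ is true, so is every translated formula. If $R$ is false, $D$ is empty in the two-element lattice, so $\theta$ holds. Hence $\neg\neg\Phi$ is never refutable, and by Lemma~\ref{mono} it can be eliminable only if it is inhabited. Conversely, any two terms of a negated type are equal, so an inhabited $\neg\neg\Phi$ is isomorphic to $1$. Both properties in the statement are therefore equivalent, for $\neg\neg\Phi$, to the validity of $\phi$.
\end{proof}

\section{Conclusion}

\paragraph{Related Work.}
The setting and the problem come from \cite{PT}. Further undecidability results for contextual equivalence are in \cite{PT2}. Yoneda-style reductions of polymorphic types are also used for testing, in \cite{BJC} with the help of embedding-projection pairs, and in \cite{HW}.

For algebraic types, definability in PER models goes back to \cite{HRR}. Abramsky and Lenisa \cite{AL} obtained full completeness for ML types in a specially constructed linear realizability model, also by a decomposition into head variable and arguments. Pistone \cite{Pistone} characterised the closed normal $\lambda$-terms of positive type by realizability and by dinaturality. Here the element being decomposed is a variable, with no syntax to inspect. Atkey \cite{Atkey} identified the second type in \eqref{examples} with closed de Bruijn terms using parametricity over Kripke relations, and \cite{VND} recovers that argument through nullary internal parametricity. Corollary~\ref{full} shows that ordinary parametricity is enough, given standard natural numbers.

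Several ingredients have familiar sources. Lemma~\ref{basic}(a) is Axiom C of \cite{LMS}. The finiteness of states follows the idea behind Mints's decision procedure for positive formulas (see \cite{DJ}). The pumping in Lemma~\ref{pump} is as in the usual counting of simple inhabitants \cite{BY}. Interpreting first-order logic by propositional quantifiers, as in Theorem~\ref{undec}, goes back to Gabbay and L\"ob \cite{Gabbay,Lob}.

\paragraph{Future Work.}
We have not characterised the eliminable positive types with free variables. Proposition~\ref{schema} applies to some of them, but Lemma~\ref{rigid} fails when the head of a hypothesis is a parameter, since the environment can then be observed. We do not know whether eliminability is decidable for that class.

\begin{thebibliography}{99}\small
\bibitem{AL} S. Abramsky, M. Lenisa. A fully complete PER model for ML polymorphic types. \emph{CSL 2000}, LNCS 1862, 140--155.
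\bibitem{Atkey} R. Atkey. Syntax for free: representing syntax with binding using parametricity. \emph{TLCA 2009}.
\bibitem{BFSS} E. S. Bainbridge, P. Freyd, A. Scedrov, P. Scott. Functorial polymorphism. \emph{Theoret. Comput. Sci.} 70 (1990), 35--64.
\bibitem{BY} C.-B. Ben-Yelles. \emph{Type-assignment in the lambda-calculus}. PhD thesis, Swansea, 1979.
\bibitem{BJC} J.-P. Bernardy, P. Jansson, K. Claessen. Testing polymorphic properties. \emph{ESOP 2010}.
\bibitem{BM} L. Birkedal, R. M{\o}gelberg. Categorical models for Abadi and Plotkin's logic for parametricity. \emph{Math. Struct. Comput. Sci.} 15 (2005), 709--772.
\bibitem{BD} S. Broda, L. Damas. On long normal inhabitants of a type. \emph{J. Logic Comput.} 15 (2005).
\bibitem{DJ} G. Dowek, Y. Jiang. Eigenvariables, bracketing and the decidability of positive minimal predicate logic. \emph{Theoret. Comput. Sci.} 360 (2006).
\bibitem{Gabbay} D. Gabbay. On 2nd order intuitionistic propositional calculus with full comprehension. \emph{Arch. Math. Logik} 16 (1974).
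\bibitem{Goodstein} R. L. Goodstein. Logic-free formalisations of recursive arithmetic. \emph{Math. Scand.} 2 (1954).
\bibitem{HW} K.-B. Hou (Favonia), Z. Wang. Logarithm and program testing. \emph{POPL 2022}.
\bibitem{HRR} J. M. E. Hyland, E. Robinson, G. Rosolini. Algebraic types in PER models. \emph{MFPS 1989}.
\bibitem{Lob} M. H. L\"ob. Embedding first order predicate logic in fragments of intuitionistic logic. \emph{J. Symbolic Logic} 41 (1976).
\bibitem{LMS} G. Longo, K. Milsted, S. Soloviev. The genericity theorem and parametricity in the polymorphic $\lambda$-calculus. \emph{Theoret. Comput. Sci.} 121 (1993).
\bibitem{Pistone} P. Pistone. On completeness and parametricity in the realizability semantics of System F. \emph{Log. Methods Comput. Sci.} 15(4) (2019).
\bibitem{PT} P. Pistone, L. Tranchini. The Yoneda reduction of polymorphic types. \emph{CSL 2021}. Section numbers refer to the extended version, arXiv:1907.03481.
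\bibitem{PT2} P. Pistone, L. Tranchini. What's decidable about (atomic) polymorphism? \emph{FSCD 2021}; arXiv:2105.00748.
\bibitem{PA} G. Plotkin, M. Abadi. A logic for parametric polymorphism. \emph{TLCA 1993}, LNCS 664, 361--375.
\bibitem{Scherer} G. Scherer. Deciding equivalence with sums and the empty type. \emph{POPL 2017}.
\bibitem{Tarski} A. Tarski. Undecidability of the theories of lattices and projective geometries. \emph{J. Symbolic Logic} 14 (1949).
\bibitem{TM} M. Tatsuta, G. Mints. A simple proof of second-order strong normalization with permutative conversions. \emph{Ann. Pure Appl. Logic} 136 (2005).
\bibitem{VND} A. Van Muylder, A. Nuyts, D. Devriese. Nominal type theory by nullary internal parametricity. arXiv:2512.09464, 2025.
\end{thebibliography}

\end{document}
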